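\documentclass[preprint, pra, amsmath]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\newcounter{req}

\title{Zero Energy Bound States of Three Particles from an $L^1$ Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Gridnev's theorem: if three particles attract each other through
pair potentials from $L^1\cap L^2$, and no pair is bound or has a zero energy resonance, then
bound states whose energies tend to zero do not spread, and the threshold is an eigenvalue.
The proof consists in integrating the Schr\"odinger equation against the two--body scattering
solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $N$ particles with positions $r_i\in\mathbb{R}^3$ be described by the Hamiltonian
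\begin{equation}\label{ham}
H(\lambda)=H_0-\lambda V,\qquad V=\sum_{1\le i<j\le N}V_{ij}(r_i-r_j),
\end{equation}
in which $H_0$ is the kinetic energy in the center of mass frame and $\lambda>0$. When a negative
eigenvalue reaches zero at $\lambda=\lambda_{cr}$, its eigenfunction may either escape to infinity
or turn into a bound state of $H(\lambda_{cr})$. For the ground state of two particles with a
short--range interaction the first alternative takes place \cite{klaus}. Gridnev
\cite[Theorem~2]{gridnev}, see also \cite{gridnev2}, proved that for three particles the second
one takes place, provided that $0\le V_{ij}\in L^1\cap L^2$ and the pairs have neither negative
energy bound states nor zero energy resonances. For $V_{ij}\in C_0^\infty$ the existence of the
bound state had been stated by Karner \cite{karner}; a gap in his argument is pointed out in
\cite{gridnev}.

The proof in \cite{gridnev} combines equations of Faddeev type, auxiliary multipliers in the
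momentum of the third particle, Hilbert--Schmidt estimates and the IMS localization. Its
extension to $N$ particles \cite{gridnev3} exploits the positivity of resolvents, but keeps the
multipliers and needs a separate no--clustering theorem. A variational proof for the ground state
of $N\ge3$ particles with short--range potentials is due to Barth, Bitter and Vugalter \cite{bbv}.
It requires a lower bound of Hardy type for the many--body Hamiltonian outside a large ball,
which is then fed into a weighted estimate of Agmon type.

Below we prove the theorem of \cite{gridnev} under its original hypotheses, excited states
included (Theorem~\ref{th:2}). We need no partition of unity, no many--body lower bound and no
operator estimate beyond the two--body Birman--Schwinger bound. The idea is to estimate
$V\psi$ in $L^1$. If one integrates the equation for a bound state $\psi$ against the zero
energy scattering solution of a pair, the self--interaction of that pair cancels. Up to a term
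that can be absorbed, what remains is the integral of $|\psi|$ against a fixed square integrable
function. The argument uses only an inequality with a positive kernel, so it applies to the
pointwise supremum of a sequence of bound states as well. This rules out spreading, because in
six dimensions the free Green's function is square integrable at infinity.

Several ingredients are borrowed. Lemma~\ref{lem:1} is the standard compactness step of
\cite{zhislin,gridnev}. Integrability of $V\psi$ and convolution with the free Green's function
were used by Barth and Bitter \cite{bb} to find the asymptotics of threshold eigenfunctions.
They start from the decay estimate of \cite{bbv}, whereas here the integrability is obtained
directly. The scattering solution is a familiar weight in the theory of the dilute Bose gas
\cite{dyson}. Testing subsolutions against positive solutions and taking maxima of subsolutions
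are classical in potential theory, and the exponential weight in Lemma~\ref{lem:4} is in the
spirit of \cite{combes}.

The proof is divided into two parts. Sec.~\ref{sec:2} gives a criterion for non--spreading,
which holds for all $N\ge3$. In Sec.~\ref{sec:3} this criterion is verified for $N=3$.

\section{Spreading and an Integrability Criterion}\label{sec:2}

Let $N\ge3$ and $d=3N-3$. We use Jacobi coordinates $\xi\in\mathbb{R}^d$, scaled so that
$H_0=-\Delta_\xi$. The $L^2$ norm is written $\|\cdot\|$, $\chi_\Omega$ is the indicator of
$\Omega$, and relations between functions hold almost everywhere. Our first two requirements are
\begin{list}{R\arabic{req}}{\usecounter{req}\setlength{\rightmargin}{\leftmargin}}
\item $V_{ij}\ge0$ and $V_{ij}\in L^1(\mathbb{R}^3)\cap L^2(\mathbb{R}^3)$.
\item There are $\lambda_n>0$, $k_n>0$ and $\psi_n\in D(H_0)$ with $\lambda_n\to\lambda_{cr}$,
$k_n\to0$, $\|\psi_n\|=1$ and $H(\lambda_n)\psi_n=-k_n^2\psi_n$.
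\end{list}
In Zhislin's terminology \cite{zhislin,gridnev} the sequence $\psi_n$ \textbf{does not spread} if
$\limsup_n\|\chi_{\{|\xi|>R\}}\psi_n\|\to0$ as $R\to\infty$.

We rely on three textbook facts \cite{reed,loss}. By Kato's theorem, pair potentials from
$L^2(\mathbb{R}^3)$ are $H_0$--bounded with relative bound zero, so $H(\lambda)$ is self--adjoint on
the Sobolev space $D(H_0)=H^2(\mathbb{R}^d)$. By Rellich's theorem, weak convergence in $H^2$
implies convergence in $L^2_{loc}$. By Young's inequality, $\|f*h\|\le\|f\|_1\|h\|$.

For $k>0$ the operator $(H_0+k^2)^{-1}$ is the convolution with
\begin{equation}\label{heat}
G_k(\xi)=\int_0^\infty(4\pi t)^{-d/2}\exp\Bigl(-\frac{|\xi|^2}{4t}-k^2t\Bigr)\,dt .
\end{equation}
Clearly $0<G_k\le G$, where $G(\xi):=G_0(\xi)=c_d|\xi|^{2-d}$. Since
$\psi_n=\lambda_n(H_0+k_n^2)^{-1}V\psi_n$, we have
\begin{equation}\label{sub}
|\psi_n|\le\lambda_n\,G_{k_n}*(V|\psi_n|).
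\end{equation}

\begin{lemma}\label{lem:1}
Under R1--2 one has $\sup_n\|V\psi_n\|<\infty$. Moreover, every subsequence of $\psi_n$ contains a
subsequence converging in $L^2_{loc}$ to some $\psi_{cr}\in D(H_0)$ with $\|\psi_{cr}\|\le1$ and
$H(\lambda_{cr})\psi_{cr}=0$.
\end{lemma}
\begin{proof}
By Kato's theorem
$\|H_0\psi_n\|\le\lambda_n\|V\psi_n\|+k_n^2\le\frac12\|H_0\psi_n\|+C$ with $C$ independent of $n$.
So $\psi_n$ is bounded in $H^2$, and $V\psi_n$ is bounded in $L^2$. Extract a subsequence that
converges weakly in $H^2$, hence in $L^2_{loc}$, and call its limit $\psi_{cr}$. The operator
$H(\lambda_{cr})$ is bounded from $H^2$ to $L^2$, and
$H(\lambda_{cr})\psi_n=(\lambda_n-\lambda_{cr})V\psi_n-k_n^2\psi_n\to0$. Therefore
$H(\lambda_{cr})\psi_{cr}=0$.
\end{proof}

At this stage $\psi_{cr}$ may vanish. The following criterion will exclude any loss of norm.

\begin{theorem}\label{th:1}
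Assume R1--2 and put $\Psi:=\sup_n|\psi_n|$. If $V\Psi\in L^1(\mathbb{R}^d)$, then $\psi_n$ does
not spread.
\end{theorem}
\begin{proof}
For $r>0$ write $G=G'+G''$ with $G'=\chi_{\{|\xi|<r\}}G$. Then $\|G'\|_1$ is a constant times
$r^2$, and $G''\in L^2$ because $d>4$. By (\ref{sub})
\begin{equation}
|\psi_n|\le\lambda_n\,G'*(V|\psi_n|)+\lambda_n\,G''*(V\Psi).
\end{equation}
Young's inequality and Lemma~\ref{lem:1} give
\begin{equation}
\sup_n\|\chi_{\{|\xi|>R\}}\psi_n\|\le Cr^2+C\bigl\|\chi_{\{|\xi|>R\}}\,[G''*(V\Psi)]\bigr\| ,
\end{equation}
with $C$ independent of $r$ and $R$. By Young's inequality again, $G''*(V\Psi)\in L^2$. Let first
$R\to\infty$ and then $r\to0$.
\end{proof}

\section{The System of Three Particles}\label{sec:3}

From now on $N=3$ and $d=6$. The absence of two--body bound states and resonances is expressed by
\begin{list}{R\arabic{req}}{\usecounter{req}\setlength{\rightmargin}{\leftmargin}}
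\setcounter{req}{2}
\item For some $\epsilon>0$ the inequality $H_0-(\lambda_{cr}+\epsilon)V_{ij}\ge0$ holds for each
of the three pairs.
\end{list}
The hypotheses of Theorem~2 in \cite{gridnev} imply ours. Indeed, R6 and R7 of that paper give
our R1 and R3. As noted there, R7 also places the bottom of the essential spectrum at zero (the
HVZ theorem \cite{reed}), and then its R1, R4 and R5 give our R2.

\begin{theorem}[Gridnev]\label{th:2}
Let $N=3$ and assume R1--3. Then every subsequence of $\psi_n$ contains a subsequence converging
in norm to some $\psi_{cr}\in D(H_0)$ with $\|\psi_{cr}\|=1$ and $H(\lambda_{cr})\psi_{cr}=0$. In
particular, $\psi_n$ does not spread and zero is an eigenvalue of $H(\lambda_{cr})$.
\end{theorem}

The proof follows three lemmas. We label the pairs by $a,b$ and fix
$\mu:=\lambda_{cr}+\epsilon/2$. Each pair has its own Jacobi coordinates
$(x_a,y_a)\in\mathbb{R}^3\times\mathbb{R}^3$, which are an orthogonal transform of $\xi$, and $x_a$
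is proportional to the relative position in the pair. Thus $V=\sum_aV_a$, where $V_a=v_a(x_a)$ and
$0\le v_a\in L^1\cap L^2$. Integrating the Gaussian in (\ref{heat}) over $y_a$ we get
\begin{equation}\label{marg}
\int G(\xi)\,d^3y_a=g(x_a),\qquad g(x):=\frac1{4\pi|x|}.
\end{equation}

The first lemma provides the zero energy scattering solution $1+w_a$ of the pair $a$ at the
coupling $\mu$. It is the only place where R3 enters.

\begin{lemma}\label{lem:2}
For each pair $a$ there are non--negative functions $w_a$, $h_a$ on $\mathbb{R}^3$ such that
$h_a\in L^2(\mathbb{R}^3)$ and
\begin{equation}\label{scat}
w_a=\mu\,g*[v_a(1+w_a)],\qquad w_a\le\tfrac14+h_a .
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $a$ and set $\nu:=\lambda_{cr}+\epsilon$. Evaluating R3 on functions
$\phi(x)\eta(sy)$ and letting $s\to0$ gives $\nu v\le-\Delta_x$ in $L^2(\mathbb{R}^3)$. Hence for
$k>0$ we have the Birman--Schwinger bound
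\begin{equation}
\|v^{1/2}(-\Delta_x+k^2)^{-1}v^{1/2}\|=\|v^{1/2}(-\Delta_x+k^2)^{-1/2}\|^2\le1/\nu .
\end{equation}
The kernel of $(-\Delta_x+k^2)^{-1}$ increases to $g(x-x')$ as $k\to0$. By monotone convergence,
the operator $K$ with the kernel $\mu v^{1/2}(x)g(x-x')v^{1/2}(x')\ge0$ satisfies
$\|K\|\le\mu/\nu<1$. Since $v^{1/2}\in L^2$, the series $\varphi:=\sum_{j\ge0}K^jv^{1/2}$ defines a
non--negative function in $L^2$. Put $\rho:=v^{1/2}\varphi\in L^1$ and $w:=\mu\,g*\rho$. Then
$\varphi=v^{1/2}+K\varphi=v^{1/2}(1+w)$, so $\rho=v(1+w)$, which proves the equation in
(\ref{scat}).

Take $r$ so large that $\mu\|\rho\|_1/(4\pi r)\le\frac14$. Then $w\le\frac14+h$ with
$h:=\mu\,(\chi_{\{|x|<r\}}g)*\rho$. Finally, $h\in L^2$ by Young's inequality, because $g$ is
locally square integrable in $\mathbb{R}^3$.
\end{proof}

We regard $w_a$ and $h_a$ as functions on $\mathbb{R}^6$ that depend only on $x_a$. By
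(\ref{marg}) and (\ref{scat})
\begin{equation}\label{scat6}
\mu\,G*[V_a(1+w_a)]=w_a .
\end{equation}
For $a\ne b$ the map $\xi\mapsto(x_a,x_b)$ is linear and invertible. Consequently
\begin{equation}\label{U}
U:=\sum_a\sum_{b\ne a}h_a(x_a)\,v_b(x_b)\ \in\ L^2(\mathbb{R}^6).
\end{equation}
The next estimate is the heart of the proof. All integrals are taken over $\mathbb{R}^6$.

\begin{lemma}\label{lem:3}
Let $u\ge0$ be a measurable function such that $u\le\mu\,G*(Vu)$ and
$e^{\delta|\xi|}Vu\in L^2$ for some $\delta>0$. Then $\int Vu\le2\int Uu$.
\end{lemma}
\begin{proof}
By (\ref{scat}) we have $(1+w_a)e^{-\delta|\xi|}\in L^2(\mathbb{R}^6)$. So
$\int(1+w_a)Vu<\infty$ by the Cauchy--Schwarz inequality, which justifies the two subtractions
below. Multiply $u\le\mu\,G*(Vu)$ by $V_a(1+w_a)$ and integrate. Since $G$ is even, Tonelli's
theorem and (\ref{scat6}) yield
\begin{equation}
\int V_a(1+w_a)u\le\int w_aVu .
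\end{equation}
The term $\int w_aV_au$ is present on both sides. Subtracting it we obtain
\begin{equation}
\int V_au\le\sum_{b\ne a}\int w_aV_bu\le\sum_{b\ne a}\int\bigl(\tfrac14+h_a\bigr)V_bu .
\end{equation}
In the sum of these three inequalities each $V_b$ occurs twice on the right, whence
$\int Vu\le\frac12\int Vu+\int Uu$.
\end{proof}

\begin{lemma}\label{lem:4}
Assume R1--3 and $\sup_n\lambda_n<\mu$. Then $\Psi=\sup_n|\psi_n|$ satisfies
$\int V\Psi\le2\int U\Psi$.
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1)$ with $\sup_n\lambda_n\le(1-\theta^2)^2\mu$. Inserting
$k^2t+\theta^2|\xi|^2/(4t)\ge\theta k|\xi|$ into (\ref{heat}) and recalling that
$G=c_6|\xi|^{-4}$, we find
\begin{equation}\label{damp}
\lambda_nG_{k_n}(\xi)\le\lambda_ne^{-\theta k_n|\xi|}\,G\bigl(\sqrt{1-\theta^2}\,\xi\bigr)
\le\mu\,e^{-\theta k_n|\xi|}\,G(\xi).
\end{equation}
Fix an integer $m\ge1$, let $0<\delta\le\theta\min_{n\le m}k_n$, and put
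$u:=e^{-\delta|\xi|}\max_{n\le m}|\psi_n|$. For $n\le m$ it follows from (\ref{sub}),
(\ref{damp}) and $|\xi|+|\xi-\xi'|\ge|\xi'|$ that
\begin{equation}
e^{-\delta|\xi|}|\psi_n(\xi)|\le\mu\int G(\xi-\xi')V(\xi')e^{-\delta|\xi'|}|\psi_n(\xi')|\,d^6\xi'
\le\mu\,[G*(Vu)](\xi).
\end{equation}
Taking the maximum over $n\le m$ gives $u\le\mu\,G*(Vu)$. Besides,
$e^{\delta|\xi|}Vu\le\sum_{n\le m}V|\psi_n|\in L^2$. Thus $\int Vu\le2\int Uu\le2\int U\Psi$ by
Lemma~\ref{lem:3}. The claim follows by monotone convergence, if we let first $\delta\to0$ and
then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Start from an arbitrary subsequence. Passing to a further one and relabeling, we may assume that
$\sup_n\lambda_n<\mu$ and that $\psi_n\to\psi_{cr}$ in $L^2_{loc}$, with $\psi_{cr}$ as in
Lemma~\ref{lem:1}. For every $R$
\begin{equation}
\int U|\psi_n-\psi_{cr}|\le\|U\|\,\|\chi_{\{|\xi|\le R\}}(\psi_n-\psi_{cr})\|
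+2\|\chi_{\{|\xi|>R\}}U\| ,
\end{equation}
so by (\ref{U}) the left side tends to zero. We thin out the sequence once more so that
$\int U|\psi_n-\psi_{cr}|\le2^{-n}$ for $n=1,2,\ldots$. The supremum $\Psi=\sup_n|\psi_n|$ over this
last subsequence obeys $\Psi\le|\psi_{cr}|+\sum_n|\psi_n-\psi_{cr}|$. Hence, by Lemma~\ref{lem:4},
\begin{equation}
\int V\Psi\le2\int U\Psi\le2\bigl(\|U\|+1\bigr)<\infty .
\end{equation}
By Theorem~\ref{th:1} the subsequence does not spread. Together with the convergence in
$L^2_{loc}$ this gives $\|\psi_n-\psi_{cr}\|\to0$, and so $\|\psi_{cr}\|=1$.

We have shown that the original sequence is relatively compact in $L^2$. The operators
$\chi_{\{|\xi|>R\}}$ have norm one and tend to zero strongly as $R\to\infty$, hence uniformly on
compact sets. Therefore the original sequence does not spread.
\end{proof}

\begin{remark}
Since $|\psi_{cr}|\le\Psi$, the proof also shows that $V\psi_{cr}\in L^1(\mathbb{R}^6)$. It uses
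$N=3$ in an essential way in (\ref{U}): for $N\ge4$ two relative positions no longer determine
$\xi$, and the results of \cite{gridnev3,bbv} for that case are not recovered here.
\end{remark}

\end{document}
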